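\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\def\ff{\mathbb{F}}
\def\ee{\mathbb{E}}
\def\qq{\mathbb{Q}}
\def\rr{\mathbb{R}}
\def\cc{\mathbb{C}}
\def\zz{\mathbb{Z}}
\def\hO{\mathcal{O}}
\def\hH{\mathcal{H}}
\def\hR{\mathcal{R}}

\DeclareMathOperator{\GF}{\mathsf{GF}}
\DeclareMathOperator{\PG}{\mathsf{PG}}
\DeclareMathOperator{\rk}{\mathsf{rank}}
\DeclareMathOperator{\Tr}{\mathsf{Tr}}
\DeclareMathOperator{\diag}{\mathsf{diag}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{not*}{Notation}

\begin{document}

\title{The fewest lines in higgledy-piggledy position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the least number of lines of $\PG(d,\ff)$ whose union meets every hyperplane in a spanning set. Fancsali and Sziklai placed this number between $\lfloor3d/2\rfloor$ and $2d-1$ over large enough fields. We prove by an explicit construction that it equals $\lfloor3d/2\rfloor$, in every dimension, over the rationals and over every number field and function field. Over an arbitrary field with a discrete valuation it is at most one more. Over $\GF(q)$ with $q\ge20(d+2)$ and $d\ge4$, we show that $2d-3$ lines suffice for odd $d$ and $2d-2$ for even $d$; the exact value over finite fields remains open. Finally, we construct subspace designs over valued fields whose parameter is smaller than is possible over an algebraically closed field.
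\end{abstract}

\section{Introduction}

H\'eger, Patk\'os and Tak\'ats~\cite{HPT}, working on a search problem, proposed to look for a few lines of a projective space from which every hyperplane can be recovered. Fancsali and Sziklai~\cite{FS} asked how few lines are enough.

\begin{defi}[Generator set of lines]
A set of lines of $\PG(d,\ff)$, $d\ge2$, is a \emph{generator set}, or is in \emph{higgledy-piggledy position}, if every hyperplane is spanned by the points it shares with these lines. We write $h(d,\ff)$ for the least size of such a set.
\end{defi}

The main result of~\cite{FS} is that
\[
\lfloor3d/2\rfloor\le h(d,\ff)\le2d-1\qquad\text{if }|\ff|\ge2d-1,
\]
with equality on the right when $\ff$ is algebraically closed. Its first open problem asks for the value over other fields.

Later work has concentrated on finite fields, where the union of the lines is a strong blocking set and gives a minimal code. H\'eger and Nagy~\cite{HN} extended the lower bound, in a weaker form, to small fields. The value $\lfloor3d/2\rfloor$ is attained over $\GF(q)$ for $d=4$ (Bartoli, Kiss, Marcugini and Pambianco~\cite{BKMP} for most $q$, Denaux~\cite{Den} for all $q$) and for $d=5$ (Bartoli, Cossidente, Marino and Pavese~\cite{BCMP}). In general dimension and for large $q$, the best construction we know of is that of Lia and Van de Voorde~\cite{LV}, with $2d-2$ lines for odd $d$ and $q>2(d+1)/\ln2$. We know of no earlier construction, over any infinite field, with at most $cd$ lines for a constant $c<2$ and all large $d$.

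We prove that the lower bound of Fancsali and Sziklai is sharp in every dimension. More precisely, we obtain the following.
\begin{itemize}
\item If $\ff$ has a discrete valuation whose residue field has more than $d/2$ elements, then $h(d,\ff)=\lfloor3d/2\rfloor$ (Theorem~\ref{thm:main}). This settles the problem for all $d$ over $\qq$ and over all number fields and function fields (Corollary~\ref{cor:fields}).
\item If $\ff$ has any discrete valuation, then $h(d,\ff)\le\lfloor3d/2\rfloor+1$ (Theorem~\ref{thm:small}).
\item If $d\ge4$ and $q\ge20(d+2)$, then $h(d,\GF(q))$ is at most $2d-3$ for odd $d$ and at most $2d-2$ for even $d$ (Theorem~\ref{thm:finite}). For every $d\ge6$ this is one less than the earlier bounds. We do not determine the value over finite fields.
\item The method also applies to subspaces of higher dimension, where it saves a factor approaching two (Theorem~\ref{thm:design}).
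\end{itemize}

\section{Transversals}

\begin{defi}[Transversal]
A \emph{transversal} of a set of lines is a subspace of co-dimension two that meets all of them.
\end{defi}

We use two results of Fancsali and Sziklai.

\begin{thm}[Fancsali--Sziklai]\label{thm:FS}
{\rm\cite[Theorems~11 and~14]{FS}}
A set of lines without a transversal is a generator set. If $|\ff|\ge\lfloor3d/2\rfloor$, then $h(d,\ff)\ge\lfloor3d/2\rfloor$.
\end{thm}

So our task is to construct sets of lines without a transversal. One can pass to a lower dimension by projecting, as in~\cite[Section~2]{Den}.

\begin{lem}[Projection]\label{lem:proj}
Let $d\ge3$. If some $N$ lines of $\PG(d,\ff)$ have no transversal, then some set of at most $N-1$ lines of $\PG(d-1,\ff)$ has no transversal.
\end{lem}
\begin{proof}
Choose a point $P$ on one of the lines, discard the lines through $P$, and project the others from $P$. A transversal of the images is the image of a subspace of co-dimension two through $P$. This subspace would meet all $N$ lines.
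\end{proof}

\begin{not*}
Put $n=d+1$ and number the co-ordinates from $0$ to $n-1$. Every subspace of co-dimension $r$ has the form $W_X=\{y\in\ff^n:yX=0\}$, where $X$ is an $n\times r$ matrix of rank $r$. If $G$ is an $r\times n$ matrix of rank $r$ with row space $U$, then, in terms of vector space dimension,
\begin{equation}\label{eq:meet}
\dim(U\cap W_X)=r-\rk(GX).
\end{equation}
In particular, the two projective subspaces meet if and only if $\det(GX)=0$.
\end{not*}

\section{Fields with a discrete valuation}

In this section $v:\ff^*\to\zz$ is a surjective valuation, $\hO$ is its ring, $\pi$ is an element with $v(\pi)=1$, and $\kappa=\hO/\pi\hO$ is the residue field. A bar denotes reduction modulo the maximal ideal. Note that $\ff$ is infinite. For $\ff=\qq$ one may take the exponent of a prime $p$, so that $\pi=p$ and $\kappa=\GF(p)$.

The diverted tangents of~\cite{FS} and the designs of Guruswami and Kopparty~\cite{GK} are families $G(t)$ in which the number of roots of $\det(G(t)X)$ is bounded by its degree. Our polynomials have larger degree, but the valuation keeps many of their roots out of $\pi\hO$. The tool for this is the classical argument behind Eisenstein's criterion and Newton polygons.

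\subsection{Counting roots in the maximal ideal}

Let $\ee=\ff(\alpha)$, where $\alpha^n=\pi$. As $t^n-\pi$ is an Eisenstein polynomial, $v$ extends to $\ee$ with $v(\alpha)=1/n$ and with the same residue field $\kappa$ \cite[Chapter~I, \S6]{Ser}. Let $\hO_\ee$ be the valuation ring of $\ee$. The \emph{order} of a nonzero polynomial is the least exponent occurring in it.

\begin{defi}[Graded matrix]
An $r\times n$ matrix $G(t)$ over $\ff[t]$ is \emph{graded}, with \emph{model} $\Gamma(T)$, if $\Gamma(T)$ is a matrix over $\hO[T]$ and there are integers $w_0,\dots,w_{r-1}$ such that
\[
G_{ia}(\alpha T)=\alpha^{a-w_i}\,\Gamma_{ia}(T)\qquad(0\le i<r,\ 0\le a<n).
\]
\end{defi}

The next lemma reduces a question about all subspaces to one about the co-ordinate subspaces.

\begin{lem}\label{lem:key}
Let $G(t)$ be graded with model $\Gamma(T)$. Suppose that every $r\times r$ minor of $\bar\Gamma(T)$ is nonzero and has order at most $A$. Then, for every $n\times r$ matrix $X$ of rank $r$ over $\ff$, the polynomial $\det(G(t)X)$ is nonzero and has at most $A$ roots in $\pi\hO$, counted with multiplicity.
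\end{lem}
\begin{proof}
We may replace the columns of $X$ by any other basis of their span. The intersection of this span with $\hO^n$ is a direct summand of $\hO^n$, so we may assume that $X$ has entries in $\hO$ and that $\bar X$ has rank $r$. By column operations over $\hO$ we bring $\bar X$ to echelon form. Then there are indices $a_1<\dots<a_r$ such that
\[
\bar X_{a_j,j}=1\qquad\text{and}\qquad X_{aj}\in\pi\hO\ \text{ for }a<a_j.
\]
Put $Y_{aj}=\alpha^{a-a_j}X_{aj}$. If $a>a_j$, then clearly $v(Y_{aj})>0$. If $a<a_j$, then $v(Y_{aj})\ge1-(n-1)/n>0$. Hence $Y$ has entries in $\hO_\ee$, and column $j$ of $\bar Y$ is the unit vector with its $1$ in position $a_j$. Since $G$ is graded,
\[
G(\alpha T)X=\diag(\alpha^{-w_i})\cdot\Gamma(T)Y\cdot\diag(\alpha^{a_j}).
\]
Thus $\det(G(\alpha T)X)$ is a nonzero constant times $g(T)=\det(\Gamma(T)Y)\in\hO_\ee[T]$. The reduction $\bar g$ is the minor of $\bar\Gamma$ on the columns $a_1,\dots,a_r$, so it is nonzero and has order at most $A$.

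Let $\tau_1,\dots,\tau_N$ be the roots of $\det(G(t)X)$ in $\pi\hO$, listed with multiplicity. Each $\tau_i/\alpha$ has positive valuation. The monic polynomial $\prod_i(T-\tau_i/\alpha)\in\hO_\ee[T]$ divides $g$ in $\ee[T]$, hence also in $\hO_\ee[T]$. Therefore $T^N$ divides $\bar g$, and $N\le A$.
\end{proof}

\subsection{Attaining the lower bound}

Suppose that $|\kappa|>d/2$. Put $m=\lfloor n/2\rfloor$ and $m'=\lceil n/2\rceil=\lfloor d/2\rfloor+1$, and choose $c_0,\dots,c_{m'-1}\in\hO$ with distinct residues.

\begin{defi}[The lines $\ell_\tau$]
Let $G(t)$ be the $2\times n$ matrix
\[
\left[\begin{array}{cccc|cccc}
1&t&\dots&t^{m-1}&c_0t^{m}&c_1t^{m+1}&\dots&c_{m'-1}t^{n-1}\\
c_0t^{m'}&c_1t^{m'+1}&\dots&c_{m-1}t^{n-1}&\pi&\pi t&\dots&\pi t^{m'-1}
\end{array}\right].
\]
For $\tau\in\pi\hO$, let $\ell_\tau$ be the line spanned by the rows of $G(\tau)$.
\end{defi}

The minor of $G(\tau)$ on the columns $0$ and $m$ is $\pi-c_0^2\tau^n\ne0$, so $\ell_\tau$ is indeed a line.

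\begin{thm}[Exact value]\label{thm:main}
Let $d\ge2$, and let $\ff$ have a discrete valuation whose residue field has more than $d/2$ elements. Then a subspace of co-dimension two meets $\ell_\tau$ for at most $\lfloor3d/2\rfloor-1$ values $\tau\in\pi\hO$. Consequently, any $\lfloor3d/2\rfloor$ distinct values of $\tau$ give a generator set of lines, and
\[
h(d,\ff)=\lfloor3d/2\rfloor.
\]
\end{thm}
\begin{proof}
Let $\Gamma(T)$ be the matrix whose columns number $a$ and $m+j$ are
\[
\begin{bmatrix}T^a\\c_aT^{m'+a}\end{bmatrix}\quad(0\le a<m),
\qquad
\begin{bmatrix}c_jT^{m+j}\\T^j\end{bmatrix}\quad(0\le j<m').
\]
Since $\pi\alpha^j=\alpha^{(m+j)+m'}$, the matrix $G(t)$ is graded with model $\Gamma(T)$ and with $w_0=0$, $w_1=-m'$. The $2\times2$ minors of $\Gamma$ are of three kinds.
\begin{itemize}
\item Columns $a<b<m$ give $(c_b-c_a)T^{m'+a+b}$, where $m'+a+b\le m'+2m-3$.
\item Columns $m+i<m+j$ give $(c_i-c_j)T^{m+i+j}$, where $m+i+j\le m+2m'-3$.
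\item Columns $a<m$ and $m+j$ give $T^{a+j}(1-c_ac_jT^n)$, where $a+j\le n-2$.
\end{itemize}
All of them have nonzero reduction, of order at most
\[
m+2m'-3=d+\lfloor d/2\rfloor-1=\lfloor3d/2\rfloor-1.
\]
The first claim follows from Lemma~\ref{lem:key} and~\eqref{eq:meet}. The rest follows from Theorem~\ref{thm:FS}.
\end{proof}

\begin{ex}[Over $\qq$]
Take a prime $p>d/2$, and put $\pi=p$, $c_j=j$ and $\tau=0,p,2p,\dots$. For instance, the seven lines joining
\[
(1,\tau,\tau^2,0,\tau^4,2\tau^5)\quad\text{and}\quad(0,\tau^4,2\tau^5,3,3\tau,3\tau^2),\qquad\tau=0,3,\dots,18,
\]
form a smallest generator set in $\PG(5,\qq)$.
\end{ex}

\begin{cor}\label{cor:fields}
Let $\ff$ be a number field, or a finitely generated transcendental extension of any field. Then $h(d,\ff)=\lfloor3d/2\rfloor$ for every $d\ge2$. In particular, this holds over every infinite finitely generated field and over $\cc(s)$.
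\end{cor}
\begin{proof}
The field $\ff$ is a finite extension of $\qq$ or of a rational function field $\ff_0(s)$. Primes, respectively irreducible polynomials, give discrete valuations of these two fields whose residue fields are infinite or arbitrarily large. A discrete valuation extends to a discrete valuation of any finite extension, and the residue field can only grow.
\end{proof}

\subsection{Small residue fields}

A field such as $\qq_2$ satisfies the hypothesis of Theorem~\ref{thm:main} only for small $d$. At the cost of one line, the Frobenius map of an extension of $\kappa$ can take over the role of the constants $c_j$.

\begin{thm}\label{thm:small}
If $\ff$ has a discrete valuation, then for every $d\ge2$
\[
\lfloor3d/2\rfloor\le h(d,\ff)\le\lfloor3d/2\rfloor+1.
\]
\end{thm}
\begin{proof}
By Theorems~\ref{thm:FS} and~\ref{thm:main}, we only need the upper bound, and only for finite $\kappa=\GF(q)$. Put $m=\lfloor d/2\rfloor+1\ge2$. By Lemma~\ref{lem:proj}, it is enough to find at most $3m-1$ lines of $\PG(2m-1,\ff)$ without a transversal.

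Let $\mu\in\hO[t]$ be monic of degree $m$ with irreducible reduction, and let $\mathbb K=\ff(\beta)$ with $\mu(\beta)=0$. The valuation extends to $\mathbb K$ with value group $\zz$ and residue field $\kappa(\bar\beta)=\GF(q^m)$ \cite[Chapter~I, \S6]{Ser}. Among the infinitely many $\gamma\in\hO[\beta]$ with $\bar\gamma=\bar\beta^{\,q}$, choose one with $\mu(\gamma)\ne0$. Both $\bar\beta$ and $\bar\gamma$ have degree $m$ over $\kappa$. So, for $f\in\ff[t]$ of degree less than $m$, both $v(f(\beta))$ and $v(f(\gamma))$ equal the least valuation of a coefficient of $f$. In particular, $\beta$ and $\gamma$ both generate $\mathbb K$, and their minimal polynomials are different.

For $f,g\in\ff[t]$ of degree less than $m$ we have:
\begin{itemize}
\item[(i)] $f(\beta)f(\gamma)\ne\pi g(\beta)g(\gamma)$, unless $f=g=0$;
\item[(ii)] $f(\beta)g(\gamma)\ne f(\gamma)g(\beta)$, if $f$ and $g$ are linearly independent over $\ff$.
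\end{itemize}
Statement (i) follows from the parity of the valuations. In (ii) we may change the basis of $\langle f,g\rangle$ so that $f,g\in\hO[t]$ have independent reductions. Equality would then make $\bar f(\bar\beta)/\bar g(\bar\beta)$ equal to its own $q$-th power. This quotient would lie in $\kappa$, contrary to the independence.

Let $V$ be the space of column vectors $x\in\ff[t]^2$ whose entries have degree less than $2m$ and which satisfy
\[
x(\gamma)=Cx(\beta),\qquad C=\begin{bmatrix}0&\pi\\1&0\end{bmatrix}.
\]
By the Chinese remainder theorem, $x\mapsto x(\beta)$ is an isomorphism $V\to\mathbb K^2$ of $\ff$-spaces, so $\dim V=2m$. For $x,y\in V$, the determinant $\det(x,y)$ lies in
\[
D=\{p\in\ff[t]:\deg p\le4m-2,\ p(\gamma)=-\pi p(\beta)\}.
\]
The same theorem gives $\dim D=(4m-1)-m=3m-1$.

We claim that $\det(x,y)\ne0$ whenever $x,y\in V$ are independent over $\ff$. Otherwise $x=fz$ and $y=gz$, where $0\ne z\in\ff[t]^2$ and $f,g\in\ff[t]$ are independent over $\ff$. Then
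\[
f(\gamma)z(\gamma)=f(\beta)Cz(\beta)\ne0,\qquad g(\gamma)z(\gamma)=g(\beta)Cz(\beta)\ne0.
\]
Hence $f(\beta)g(\gamma)=f(\gamma)g(\beta)$, and by (ii) one of $f,g$ has degree at least $m$. So the entries $z_1,z_2$ of $z$ have degree less than $m$. But $z(\gamma)$ and $Cz(\beta)$ are proportional, which means $z_1(\beta)z_1(\gamma)=\pi z_2(\beta)z_2(\gamma)$. This contradicts (i) and proves the claim.

Let $G(t)$ be a $2\times2m$ matrix whose columns form a basis of $V$. For every $X$ of rank two, $\det(G(t)X)$ is a nonzero element of $D$. As $\ff$ is infinite, there are $\tau_1,\dots,\tau_{3m-1}\in\ff$ such that no nonzero element of $D$ vanishes at all of them. By~\eqref{eq:meet}, the lines given by those $G(\tau_i)$ that have rank two have no transversal.
\end{proof}

\section{Finite fields}

A finite field has no discrete valuation, so a different construction is needed. Following~\cite{BCMP} and~\cite{LV}, we take the lines from a Desarguesian spread. We choose all but one of them at random, which amounts to the averaging used in~\cite{LV}. The saving comes from the choice of the last line. Throughout this section $m\ge3$ and $q\ge40m$; in particular $q\ge120$.

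\subsection{Spread lines and Hermitian forms}

Regard $\GF(q^2)^m$ as the vector space of $\PG(2m-1,q)$. A nonzero vector $u$ defines the line $\GF(q^2)u$. A \emph{Hermitian form} is a function $H(u)=\sum h_{ij}u_iu_j^q$ with $h_{ji}=h_{ij}^q$. The nonzero forms, up to factors from $\GF(q)$, are the points of a projective space $\hH=\PG(m^2-1,q)$. Let $\hR\subset\hH$ be the set of points of rank one or two.

\begin{lem}\label{lem:herm}
If no form in $\hR$ vanishes at all of the nonzero vectors $u_1,\dots,u_N$, then the lines $\GF(q^2)u_i$ have no transversal.
\end{lem}
\begin{proof}
A subspace of co-dimension two is given by equations $\Tr a(x)=\Tr b(x)=0$. Here $\Tr$ is the trace to $\GF(q)$, and $a,b$ are $\GF(q^2)$-linear forms that are independent over $\GF(q)$. It meets $\GF(q^2)u$ exactly when $a(u)$ and $b(u)$ are dependent over $\GF(q)$. Fix $\varepsilon\ne0$ with $\varepsilon^q=-\varepsilon$. The condition says that the Hermitian form $\varepsilon(ab^q-a^qb)$ vanishes at $u$. This form has rank two if $a,b$ are independent over $\GF(q^2)$, and rank one otherwise.
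\end{proof}

\begin{lem}\label{lem:prob}
Let $S$ be a subspace of $\hH$ of projective dimension $j-1$. A uniformly random $u\in\GF(q^2)^m$ is a common zero of the forms in $S$ with probability
\[
P(S)=q^{-j}\Big(1+(q-1)\sum_{H\in S}(-q)^{-\rk H}\Big).
\]
\end{lem}
\begin{proof}
Let $\psi$ be a nontrivial additive character of $\GF(q)$. A form of rank $\rho$ is equivalent to $u_1^{q+1}+\dots+u_\rho^{q+1}$, and $\sum_{z\in\GF(q^2)}\psi(z^{q+1})=1-(q+1)=-q$. So $\psi(H(u))$ has mean $(-q)^{-\rho}$. Now average over the $q^j$ forms of the vector space underlying $S$.
\end{proof}

\begin{lem}\label{lem:count}
The set $\hR$ has at most $q^{4m-5}(1+1/q)$ points of rank two, and it contains at most $4q^{6m-8}$ lines.
\end{lem}
\begin{proof}
A form of rank two can be written in terms of a unique two-dimensional space $U$ of linear forms, its \emph{support}. There are at most $q^{4m-8}(1-q^{-2})^{-1}(1-q^{-4})^{-1}$ spaces $U$. The Hermitian forms written in terms of a given $U$ make up a solid of $\hH$, with $q^2+1$ points of rank one and $q^3+q$ points of rank two. So there are at most $q^{4m-5}(1-q^{-2})^{-2}\le q^{4m-5}(1+1/q)$ points of rank two. Each solid has $(q^2+1)(q^2+q+1)$ lines, so together the solids contain at most $2q^{4m-4}$ lines.

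Consider a line in $\hR$ that lies in none of these solids. It has at most one point of rank one, so it is spanned by two forms $H_1,H_2$ of rank two with different supports. The supports intersect nontrivially, as otherwise $H_1+H_2$ would have rank four. Write them as $\langle a,b\rangle$ and $\langle a,c\rangle$. Let $\delta_1,\delta_2\ne0$ be the determinants of $H_1,H_2$ in these bases. Let $s_1$ be the coefficient of $b^{q+1}$ in $H_1$, and $s_2$ that of $c^{q+1}$ in $H_2$. In the basis $a,b,c$, the determinant of $H_1+\lambda H_2$ is $\lambda s_2\delta_1+\lambda^2s_1\delta_2$. It vanishes for all $\lambda\in\GF(q)$, so $s_1=s_2=0$. Thus $H_1$ and $H_2$ vanish on the hyperplane $a=0$.

The forms vanishing on this hyperplane are the forms $ae^q+a^qe$ with $e$ linear, and they make up a $\PG(2m-2,q)$ inside $\hR$. There are $(q^{2m}-1)/(q^2-1)$ hyperplanes. So the number of lines of this second kind is at most
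\[
\frac{q^{2m}-1}{q^2-1}\cdot\frac{(q^{2m-1}-1)(q^{2m-2}-1)}{(q^2-1)(q-1)}\le2q^{6m-8}.\qedhere
\]
\end{proof}

\subsection{Choosing the lines}

\begin{lem}\label{lem:first}
There are vectors $u_1,\dots,u_{4m-6}$ such that the set $\Sigma$ of forms in $\hR$ vanishing at all of them contains no line, has no point of rank one, and has at most $1.2q$ points.
\end{lem}
\begin{proof}
Choose the vectors independently and uniformly. By Lemma~\ref{lem:prob}, a point $H$ of rank two has $P(H)\le q^{-1}(1+1/q)$, and a line $S\subset\hR$ has $P(S)\le2q^{-2}$. By Lemma~\ref{lem:count}, the expected number of points of rank two in $\Sigma$ is at most
\[
q(1+1/q)^{4m-5}<e^{0.1}q<1.11q.
\]
So this number exceeds $1.2q$ with probability less than $0.93$. The expected number of lines in $\Sigma$ is at most
\[
4q^{6m-8}(2q^{-2})^{4m-6}=16\,(16/q^2)^{m-2}\le256/q^2<0.02.
\]
Hence some choice gives no line and at most $1.2q$ points of rank two. If $\Sigma$ contained a form $a^{q+1}$ of rank one, then all $u_i$ would lie in the hyperplane $a=0$. Then $\Sigma$ would contain every form vanishing on that hyperplane, and so it would contain a line.
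\end{proof}

A random vector may well be a zero of more than one form of $\Sigma$ on average, so the first moment is not enough for the last step. We use three moments.

\begin{lem}\label{lem:last}
For $\Sigma$ as in Lemma~\ref{lem:first}, there is a vector at which no form of $\Sigma$ vanishes.
\end{lem}
\begin{proof}
Put $s=|\Sigma|$ and $\sigma=s/q\le1.2$. Let $Z$ be the number of points of $\Sigma$ vanishing at a uniformly random vector, and let $M_j$ be the mean of $Z(Z-1)\cdots(Z-j+1)$. Thus $M_j$ is the sum of $P(\langle H_1,\dots,H_j\rangle)$ over the ordered $j$-tuples of distinct points of $\Sigma$. By Lemma~\ref{lem:prob},
\[
M_1\le\sigma(1+1/q)\le\sigma+0.01.
\]

Every point of $\hR$ in the span of $\Sigma$ belongs to $\Sigma$. In particular this span has no point of rank one. A line $S$ through two points of $\Sigma$ therefore has $P(S)\ge q^{-2}\big(1+(q-1)(2q^{-2}-(q-1)q^{-3})\big)\ge q^{-2}$. Hence
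\[
M_2\ge s(s-1)/q^2\ge\sigma^2-0.01.
\]

Such a line is not contained in $\hR$, so some $3\times3$ minor restricts to a nonzero binary cubic on it. Thus it has at most three points of $\Sigma$, and the collinear triples contribute at most $M_2$ to $M_3$. A plane $S$ spanned by three points of $\Sigma$ has at most $s$ points of rank two, so
\[
P(S)\le q^{-3}\Big(1+(q-1)\big(sq^{-2}+(q^2+q+1)q^{-4}\big)\Big)\le\frac{q+s+1}{q^4}.
\]
Since $(s-2)(q+s+1)\le s(q+s)\le2.64q^2$, we obtain
\[
M_3\le M_2+2.64\,s(s-1)/q^2\le3.64M_2.
\]

Suppose that $Z\ge1$ always. Then $(Z-1)(Z-4)(Z-5)\ge0$, because $Z$ is an integer. Taking the mean gives
\[
0\le M_3-7M_2+20M_1-20\le20(\sigma-0.99)-3.36(\sigma^2-0.01).
\]
The right-hand side is increasing for $0\le\sigma\le1.2$ and equals $-0.6048$ at $\sigma=1.2$. This is a contradiction.
\end{proof}

\begin{thm}[Upper bound over finite fields]\label{thm:finite}
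If $d\ge4$ and $q\ge20(d+2)$, then
\[
h(d,\GF(q))\le\begin{cases}2d-3&\text{if $d$ is odd,}\\2d-2&\text{if $d$ is even.}\end{cases}
\]
\end{thm}
\begin{proof}
Put $m=\lfloor d/2\rfloor+1$, so that $m\ge3$ and $q\ge40m$. Lemmas~\ref{lem:first} and~\ref{lem:last} give $4m-5$ vectors such that no form of $\hR$ vanishes at all of them. Zero vectors may be discarded. By Lemma~\ref{lem:herm}, we get at most $4m-5$ lines of $\PG(2m-1,q)$ without a transversal. For odd $d=2m-1$ this number is $2d-3$. For even $d=2m-2$, Lemma~\ref{lem:proj} gives at most $4m-6=2d-2$ lines. Theorem~\ref{thm:FS} completes the proof.
\end{proof}

\section{Subspace designs}

In this section dimension means vector space dimension.

\begin{defi}[Strong subspace design]
{\rm\cite{GK,FS2}}
A family of $r$-dimensional subspaces $U_i\le\ff^n$ is a \emph{strong $(n-r,A)$ subspace design} if $\sum_i\dim(U_i\cap W)\le A$ for every subspace $W$ of co-dimension $r$.
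\end{defi}

No subspace of co-dimension $r$ meets $A+1$ members of such a design nontrivially. By~\cite[Theorem~4]{FS2}, any $A+1$ members are therefore in higgledy-piggledy position: each projective subspace of co-dimension $r-1$ is spanned by the points it shares with them.

In large or zero characteristic, a construction of Guruswami and Kopparty~\cite{GK} has $A=r(n-r)$, as shown in~\cite{FS,FS2}. Over an algebraically closed field, no design with more than $A$ members has a smaller $A$ \cite{FS2}. Recent work such as~\cite{GRSZ} uses function fields to reduce the size of the finite field needed. Our aim is different: over a valued field we reduce $A$ itself.

\begin{thm}\label{thm:design}
Let $2\le r\le n-2$, and let $\ff$ have a discrete valuation with $|\kappa|>\binom{n-1}{r-1}$. Then $\ff^n$ contains an infinite strong $(n-r,A)$ subspace design with
\[
A=\sum_{j=1}^r\Big(\Big\lceil\frac{jn}{r}\Big\rceil-j\Big)=\frac{(r+1)(n-r)+r-\gcd(n,r)}{2}<r(n-r).
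\]
\end{thm}
\begin{proof}
Put $w_i=\lfloor in/r\rfloor$ for $i\in\zz$, and let $e_{ia}\in\{0,\dots,n-1\}$ be the remainder of $a-w_i$ modulo $n$. For constants $c_{ia}\in\hO$ with $0\le i<r$ and $0\le a<n$, define
\[
G_{ia}(t)=\begin{cases}c_{ia}t^{e_{ia}}&\text{if }a\ge w_i,\\\pi^{-1}c_{ia}t^{e_{ia}}&\text{if }a<w_i.\end{cases}
\]
This matrix is graded with model $\Gamma_{ia}(T)=c_{ia}T^{e_{ia}}$.

We first show that any set $S$ of $r$ columns can be matched with the rows so that the exponents $e_{ia}$ add up to at most $A$. The argument is that of the cycle lemma~\cite{DM}. Let $\tilde S=S+n\zz$, and define $\nu:\zz\to\zz$ by $\nu(0)=0$ and
\[
\nu(i+1)-\nu(i)=\big|\tilde S\cap[w_i,w_{i+1})\big|-1.
\]
Then $\nu$ has period $r$; let it be maximal at $k$. For $1\le j\le r$, the interval $[w_{k-j},w_k)$ contains $j+\nu(k)-\nu(k-j)\ge j$ elements of $\tilde S$. Let $b_1>\dots>b_r$ be the elements of $\tilde S$ in $[w_k-n,w_k)$. Then $w_{k-j}\le b_j\le w_k-j$. Match row $k-j$ modulo $r$ with column $b_j$ modulo $n$. The exponent of this entry is
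\[
b_j-w_{k-j}\le w_k-w_{k-j}-j\le\lceil jn/r\rceil-j,
\]
as required.

Now regard the $\bar c_{ia}$ as indeterminates over $\kappa$. Different matchings give different monomials in them, so the minor of $\bar\Gamma$ on $S$ has order at most $A$. Its lowest coefficient $\varphi_S$ is a nonzero polynomial that involves only the $\bar c_{ia}$ with $a\in S$ and has degree at most one in each. So $\prod_S\varphi_S$ has degree at most $\binom{n-1}{r-1}<|\kappa|$ in each indeterminate, and it is nonzero at some point over $\kappa$. Lifting this point, we choose the $c_{ia}$ so that Lemma~\ref{lem:key} applies.

By that lemma, $G(\tau)$ has rank $r$ for all but finitely many $\tau\in\pi\hO$. For these $\tau$ let $U_\tau$ be its row space. If $G(\tau)X$ has rank $r-\delta$, then constant row operations make $\delta$ rows of $G(t)X$ divisible by $t-\tau$. So $\tau$ is a root of $\det(G(t)X)$ of multiplicity at least $\delta$. Lemma~\ref{lem:key} and~\eqref{eq:meet} now give $\sum_\tau\dim(U_\tau\cap W_X)\le A$. In particular each subspace occurs only finitely often among the $U_\tau$, so the design is infinite.

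The closed form of $A$ follows from $\sum_{j=1}^r(\lceil jn/r\rceil-jn/r)=(r-\gcd(n,r))/2$. The final inequality is equivalent to $r-\gcd(n,r)<(r-1)(n-r)$, which is clear.
\end{proof}

\begin{rem}
The theorem applies, for all such $n$ and $r$, to every field in Corollary~\ref{cor:fields}. For $r=2$ it gives $A=\lfloor3d/2\rfloor-1$, which is optimal by Theorem~\ref{thm:FS}.
\end{rem}

\section{Open questions}

The lower bound $\lfloor3d/2\rfloor$ cannot be raised by any argument that is valid over all large fields. The remaining questions depend on the arithmetic of the field.

\paragraph{Open problem 1}
Determine $h(d,\GF(q))$ when $q$ is large compared with $d$. Theorem~\ref{thm:finite} leaves a gap of about $d/2$, and we do not know whether $2d-h(d,\GF(q))$ is unbounded in this range. The first open case is $d=6$, where the value is $9$ or $10$.

\paragraph{Open problem 2}
Can the extra line in Theorem~\ref{thm:small} be removed, for example over $\qq_2$? It is not enough for a field merely to fail to be algebraically closed. Indeed, $2d-2$ general real lines have $\frac1d\binom{2d-2}{d-1}$ complex transversals, and this Catalan number is odd when $d$ is a power of two. One of the transversals is then real, and by compactness any $2d-2$ real lines have a real transversal. So $h(d,\rr)=2d-1$ for such $d$. (Xu~\cite{Xu} has an analogous result in low-rank matrix recovery.)

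\paragraph{Open problem 3}
For $r\ge3$, the lower bound for $A$ in~\cite{FS2} is $\sum_{i=0}^{r-1}\lfloor(n-r+i)/(i+1)\rfloor$. For fixed $r$ this is about $n(1+\frac12+\dots+\frac1r)$, while Theorem~\ref{thm:design} gives about $n(r+1)/2$. What is the least possible value over $\qq$?

\end{document}
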